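# A one-swap proof that MinPredictedDegree is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aamand, Chen and Indyk proved that, on bipartite Chung–Lu–Vu random graphs, matching each arriving vertex to a free neighbor of minimum expected degree stochastically dominates every online algorithm. Their proof has two technical lemmas and three inductions. We give a half-page proof of the full theorem. It uses no lemmas and maintains one invariant, which can fail in only one way and is restored by one swap.

## 1. The theorem

Let $U$ be a set of $n$ *offline* vertices with weights $p(u)\in[0,1]$. Let $v_1,\dots,v_m$ be *online* vertices with weights $q_1,\dots,q_m\in[0,1]$. The bipartite Chung–Lu–Vu graph $I_{p,q}$ contains each edge $uv_j$ independently with probability $p(u)q_j$.

In round $j$, an *online algorithm* sees all neighbors of $v_j$. It then irrevocably matches $v_j$ to a *free* (not yet matched) neighbor, or leaves $v_j$ unmatched. The algorithm may know $p$ and $q$, remember the whole history, and use private random coins. Write $A(G)$ for the size of the matching that algorithm $A$ finds on a graph $G$.

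The expected degree of $u$ is $p(u)\sum_j q_j$. With expected degrees as its predictions, *MinPredictedDegree* (MPD) is therefore the following rule: if $v_j$ has a free neighbor, match it to a free neighbor of minimum weight. We allow ties to be broken by any online rule.

**Theorem 1** (Aamand, Chen and Indyk [1, Theorem 5.1]). *For all $p$ and $q$, every online algorithm $A$, and every $t\ge 0$,*

$$
\Pr\big[A(I_{p,q})\ge t\big]\;\le\;\Pr\big[\mathrm{MPD}(I_{p,q})\ge t\big].
$$

## 2. Previous work and what is new

The only proof I know of the full statement is the one in [1, Appendices A–C]. It consists of three inductions on $m$.

1. A *deletion lemma* (Lemma 5.2) says that removing an offline vertex costs MPD at most one edge. It is proved by a case analysis of two runs of MPD.
2. A *monotonicity lemma* (Lemma 5.3) says that raising the offline weights stochastically enlarges MPD's matching. The authors call this the main technical challenge. Its proof expands a tail probability over nested pairs $S\subseteq T$ of possible neighborhoods, rearranges the double sum, and applies the deletion lemma.
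3. A final induction combines the two lemmas. It treats separately the neighborhoods on which $A$ matches and those on which it does not.

The same priority rule appeared earlier in operations research. Ross and Wu [2] showed that, for identically distributed arrivals with independent edges, it stochastically minimizes the time needed to match all offline vertices. This is the case of Theorem 1 with constant $q$ and $t=n$. Ross [3] proved a stochastic optimality result for the rule in a queueing loss system. There, the edge indicators of an arrival are either exchangeable, or independent with ordered probabilities. I have not been able to consult the full texts of [2] and [3], and I quote the result of [2] from memory. My comparison of proofs is therefore with [1].

**The contribution of this note is the proof in Section 3.** It replaces all three steps above by a single invariant that compares MPD directly with $A$. It needs no deletion or monotonicity lemma, no sum over neighborhoods, no value function, and no reduction to smaller instances. Ties, dependence on history, and rounds in which $A$ declines to match need no separate treatment.

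Coupling two systems by permuting their random inputs is a standard device in stochastic scheduling; see, for example, Tassiulas and Ephremides [4]. A monotone coupling of the edges of one arrival also appears inside the monotonicity lemma of [1]. We use both ideas, but no result from any of these papers.

## 3. The proof

The idea is to give each vertex that is free for MPD its own *shadow*: a vertex that is free for $A$, is no heavier, and uses the same random number to decide its next edge.

**Proof of Theorem 1.** By conditioning on the algorithms' private coins, we may assume that both are deterministic. We run $A$ and MPD side by side, each on its own graph. We keep a permutation $s$ of $U$, initially the identity and changed only between rounds, and call $s(u)$ the *shadow* of $u$.

In round $j$, draw fresh independent uniform numbers $\xi(u)\in[0,1)$ for $u\in U$. Join $v_j$ to $u$

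- in $A$'s graph if $\xi(u)<p(u)\,q_j$;
- in MPD's graph if $\xi(s(u))<p(u)\,q_j$.

Given the previous rounds, $s$ is a fixed permutation, so the numbers $\xi(s(u))$ are also independent and uniform. Hence each graph is distributed as $I_{p,q}$.

We maintain the following invariant, which holds at the start:

$$
\text{if } u \text{ is free for MPD, then } s(u) \text{ is free for } A \text{ and } p(s(u))\le p(u). \tag{$*$}
$$

Round $j$ can break $(*)$ only if $A$ matches the shadow of a vertex $u$ that MPD leaves free, and there is at most one such $u$. In that case

$$
\xi(s(u))\;<\;p(s(u))\,q_j\;\le\;p(u)\,q_j ,
$$

so $u$ was a free neighbor of $v_j$ in MPD's graph. MPD therefore matched $v_j$ to some $w\ne u$ with $p(w)\le p(u)$. By $(*)$, the vertex $s(w)$ was free for $A$ before the round, and it still is, since $A$ took $s(u)$. Moreover,

$$
p(s(w))\;\le\;p(w)\;\le\;p(u).
$$

**Swap the shadows of $u$ and $w$.** Now $(*)$ holds for $u$, it asks nothing of the matched vertex $w$, and no other vertex is affected.

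After the last round, $s$ maps the vertices free for MPD injectively to the vertices free for $A$. So in every outcome, MPD's matching is at least as large as $A$'s. $\qquad\blacksquare$

## 4. Complements

The proof of Theorem 1 is complete and uses nothing from this section.

### 4.1 Why two graphs are used

MPD can lose to $A$ on an individual graph. Take $U=\{1,2\}$ with $p(1)<p(2)$. Let $v_1$ be adjacent to both vertices and $v_2$ only to vertex $1$. Then MPD finds one edge, while an algorithm $A$ that gives vertex $2$ to $v_1$ can find two.

In the coupling, this first round triggers a swap, after which $s(2)=1$. Whenever $v_2$ is adjacent to $A$'s remaining vertex $1$ in $A$'s graph, it is then adjacent to MPD's remaining vertex $2$ in MPD's graph.

### 4.2 The two lemmas of [1] become by-products

Run the argument of Section 3 with $A=\mathrm{MPD}$.

*Deletion.* In the second run, mark one offline vertex as not free from the outset, which amounts to deleting it. The invariant still holds at the start. If $M$ and $M'$ are the matching sizes in the first and second runs, the final injection gives $n-1-M'\le n-M$. That is, $M'\ge M-1$.

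*Monotonicity.* Give the second run weights $p'\ge p$, and replace the inequality in $(*)$ by $p(s(u))\le p'(u)$. The two displayed chains become

$$
\xi(s(u))<p(s(u))\,q_j\le p'(u)\,q_j
\qquad\text{and}\qquad
p(s(w))\le p'(w)\le p'(u).
$$

The rest of the proof is unchanged and gives $M'\ge M$.

### 4.3 The same swap proves more

The proof needs neither the product form $p(u)q_j$ nor independence among the edges of a single arrival.

Let $U=\{1,\dots,n\}$. Let $\xi_1,\dots,\xi_m$ be independent random vectors in $\mathbb R^n$. Assume each is *exchangeable*, meaning that permuting its coordinates does not change its law. For each $j$, fix thresholds $\theta_j(1)\le\dots\le\theta_j(n)$, and join $u$ to $v_j$ when $\xi_j(u)<\theta_j(u)$. Let MinIndex be the algorithm that matches each arrival to its free neighbor of smallest index, if there is one.

Independent uniform coordinates give independent edges with arbitrary probabilities that are nondecreasing in $u$. Taking $\{0,1\}$-valued vectors $\xi_j$ and $\theta_j\equiv\frac12$ gives arbitrary exchangeable neighborhoods. The model thus contains both classes of neighborhood distributions considered in [3], and the distribution may change from round to round.

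**Theorem 2.** *In this model, a run of any online algorithm $A$ can be coupled with a run of MinIndex so that the following holds for all $j$ and $k$ simultaneously. After round $j$, MinIndex has matched at least as many of the vertices $1,\dots,k$ as $A$ has.*

**Proof.** Condition on $A$'s coins and start with $s$ equal to the identity. In round $j$, generate $A$'s edges from $\xi_j$ and MinIndex's edges from $\xi_j\circ s$. Given the previous rounds, $\xi_j\circ s$ has the law of $\xi_j$, by independence and exchangeability. So both graphs have the required law.

We maintain that if $u$ is free for MinIndex, then $s(u)$ is free for $A$ and $s(u)\le u$. This can fail only if $A$ matches $s(u)$ while MinIndex leaves $u$ free. Then $\xi_j(s(u))<\theta_j(s(u))\le\theta_j(u)$, so $u$ was available to MinIndex, which therefore matched some $w<u$. The vertex $s(w)$ is still free for $A$, and $s(w)\le w<u$. Swapping $s(u)$ and $s(w)$ restores the invariant.

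Since $s(u)\le u$ for every $u$ free for MinIndex, after each round $s$ maps MinIndex's free vertices in $\{1,\dots,k\}$ injectively to $A$'s free vertices in $\{1,\dots,k\}$. $\qquad\blacksquare$

For example, suppose that matching vertex $k$ earns reward $r_k$, where $r_1\ge\dots\ge r_n\ge r_{n+1}:=0$. The total reward is $\sum_{k=1}^n(r_k-r_{k+1})N_k$, where $N_k$ is the number of matched vertices among $1,\dots,k$. By Theorem 2, MinIndex stochastically maximizes every such reward.
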